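\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\zd}{\mathbb{Z}^d}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\U}{\langle U(t)\rangle}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{The Parabolic Anderson Model at Arbitrary Diffusion Speed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\it Abstract.} We study the expected total mass of the parabolic Anderson model with a diffusion constant that may depend on the time horizon. For every i.i.d.\ potential with finite positive exponential moments, and for all times and diffusion constants, we enclose its logarithm between two values of one variational formula. The error does not depend on the potential and has optimal order in every dimension. This removes the regularity and technical assumptions from the variational asymptotics of K\"onig and Schmidt. For potentials of finite variance we obtain the asymptotics at all speeds, including the fifth phase, which they left open. In dimensions $d\ge2$ we locate the transition to this homogenised behaviour up to a factor $1+o(1)$. In dimension one the fifth phase splits into three regimes.
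\end{quote}

\medskip
\noindent{\it MSC 2020.} 60K37, 60F10, 60J55, 82B44.

\noindent{\it Keywords and phrases.} Parabolic Anderson model, accelerated diffusion, local times, isomorphism theorem, variational formulas, phase transition.

\section{Introduction}

Let $(\xi(z))_{z\in\zd}$ be an i.i.d.\ potential, with expectation $\langle\,\cdot\,\rangle$, and let $u$ be the Feynman--Kac solution of
\[
\partial_s u=\kappa\Delta u+\xi u,\qquad u(0,\cdot)=\mathbf 1_0,\qquad\text{where } \Delta f(z)=\sum_{|y-z|=1}(f(y)-f(z)).
\]
We are interested in $U(t)=\sum_z u(t,z)$ when $\kappa=\kappa(t)>0$ depends on the horizon $t$. Put $H(x)=\log\langle e^{x\xi(0)}\rangle$ for $x>0$ and $H(0)=0$. If $\ell_T$ denotes the local times up to time $T$ of the walk $X$ with generator $\Delta$, started at $0$, then
\begin{equation}\label{FK}
\U=\ee\exp\Big\{\sum_z H\big(\ell_{t\kappa}(z)/\kappa\big)\Big\}.
\end{equation}

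For constant $\kappa$, the asymptotics of \eqref{FK} were found in \cite{GM98,BK01,HKM06} under regularity conditions on $H$. K\"onig and Schmidt \cite{KS12} introduced time-dependent speeds and, under a de Haan condition on $H$, distinguished five phases. They proved variational asymptotics in four of them, with further technical hypotheses in Phases~3 and~4. For the fastest one, Phase~5, they conjectured that the potential acts only through its mean.

We first prove an inequality for \eqref{FK} that holds for all $t$, $\kappa$ and $H$. From it we derive variational asymptotics without regularity assumptions, and the formulas of Phases~3 and~4 without their technical hypotheses. We then determine the leading term in Phase~5 and the exact speed at which this behaviour sets in.

The closest earlier results are the following. The density estimate of \cite{BHK07} also bounds \eqref{FK} by a variational formula. For the walk confined to a box $B$, its error is of order $|B|\log(t\kappa)$, which is too large in Phases~4 and~5 and in a part of Phase~3. For powers of the local times, sharp asymptotics were obtained in \cite{Ca10,La12,CLM14} by combining Eisenbaum's isomorphism on a torus with Gaussian concentration. We take this idea from those papers. We use it to approximate the square root of the local times by a function of controlled energy, which allows us to treat arbitrary convex functionals.

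In $d\ge2$, our term for the fast phase matches the Gaussian moderate deviation rates for random walk in random scenery in \cite{FMW08}; see also \cite{GKS07}. Those tail estimates do not determine \eqref{FK}, to which much larger deviations may contribute, and in $d\ge3$ their range corresponds to $\kappa\gg t^{1/2}$. Related transitions for Brownian motion were found in \cite{MW01,BBH01}.

Section~\ref{s:ass} fixes the notation and Section~\ref{s:res} states the results. Sections~\ref{s:loc} and~\ref{s:unif} prove the general inequality. Sections~\ref{s:slow} and~\ref{s:fast} treat slow and fast diffusion.

\section{Assumptions and Preliminaries}\label{s:ass}

\subsection{Model Assumptions}

Our only standing assumption is that $\xi(0)\in[-\infty,\infty)$ is not almost surely constant and that $H(x)<\infty$ for all $x>0$. Then $H$ is convex on $[0,\infty)$, and
\[
D(x)=xH'(x)-H(x),\qquad x>0,
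\]
is positive and nondecreasing. The next two conditions are imposed only where stated. The first is the regularity assumption of \cite{KS12}.

\head{Assumption (H).} There are $\gamma\ge0$, $\rho>0$ and a continuous positive function $K_H$, regularly varying with index $\gamma$, such that for all $y>0$
\[
\lim_{x\to\infty}\frac{H(xy)-yH(x)}{K_H(x)}=\rho\widehat H(y).
\]
Here $\widehat H(y)=(y-y^\gamma)/(1-\gamma)$ if $\gamma\neq1$, $\widehat H(y)=y\log y$ if $\gamma=1$, and $\widehat H(0)=0$.

\head{Assumption (V).} $\langle\xi(0)\rangle=0$ and $\sigma^2=\langle\xi(0)^2\rangle<\infty$.

\medskip
Centring only multiplies $U(t)$ by a deterministic factor. Under (V) we have $H\ge0$ and, as $x\downarrow0$,
\[
H'(x)\sim\sigma^2x,\qquad H(x)\sim D(x)\sim\sigma^2x^2/2 .
\]

We write $a\ll b$ if $a/b\to0$, and $a\gtrsim b$ if $\liminf a/b>0$. All asymptotic statements also hold along sequences $t\to\infty$. We use the scales
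\[
\omega(T)=\begin{cases}1,&d=1,\\ \log(e+T),&d=2,\\ (1+T)^{1-2/d},&d\ge3,\end{cases}
\qquad
\bar\kappa(t)=\begin{cases}t^3,&d=1,\\ t^{2/d},&d\ge2,\end{cases}
\]
and, for centred potentials,
\[
\kappa_H(t)=t^{2/d}\sup_{1\le x\le t}H(x)\,x^{-1-2/d}.
\]

\subsection{Variational Formulas}

Let $\cE(f)=-(f,\Delta f)$, the sum of $(f(y)-f(z))^2$ over unoriented edges. The central quantity is
\begin{equation}\label{Lambda}
\Lambda(t,\kappa)=\sup_{\|f\|_2^2=t}\Big\{\sum_zH(f(z)^2)-\kappa\cE(f)\Big\},
\end{equation}
where $f$ ranges over nonnegative, finitely supported functions on $\zd$. It is finite, convex and nonincreasing in $\kappa$. Under (V) and for $d\ge2$ we also put
\[
\kappa_c(t)=\sup_{\|f\|_2^2=t}\frac{\sum_zH(f(z)^2)}{\cE(f)}.
\]
The continuous formulas of \cite{KS12} are
\[
\chi^{\rm c}_\gamma(\rho)=\inf_g\int_{\rd}\big(|\nabla g|^2-\rho\widehat H(g^2)\big),\qquad
\chi^{\rm RWRS}_H(\theta)=\inf_g\int_{\rd}\big(|\nabla g|^2-\theta H(g^2)\big),
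\]
with $g\in \mathrm H^1(\rd)$ and $\|g\|_2=1$.

Throughout, $q=2+4/d$ and $\mathbb T_R=(\mathbb Z/R\mathbb Z)^d$. We shall often use the Gagliardo--Nirenberg inequalities
\begin{equation}\label{GN}
\begin{aligned}
\|f\|_q^q&\le C_0\|f\|_2^{4/d}\,\cE(f)&&\text{on }\zd,\\
\|f\|_q^q&\le C_0\|f\|_2^{4/d}\big(\cE(f)+R^{-2}\|f\|_2^2\big)&&\text{on }\mathbb T_R,
\end{aligned}
\end{equation}
where $C_0=C_0(d)$. They follow from their continuous versions by multilinear interpolation.

\section{Results}\label{s:res}

\subsection{The Phase Diagram}

Under (H), the phases of \cite{KS12} are defined as follows. In Phases~1 and~2, the ratio $t\kappa/K_H(t)$ tends to zero and to a positive constant, respectively. In the other phases it diverges, and $\kappa/t^{2/d}$ tends to zero (Phase~3), to a positive constant (Phase~4) or to infinity (Phase~5). Informally, our results say that two mechanisms account for all of them.

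\head{Confinement.} The local times follow a deterministic profile $f^2$, at the price $\kappa\cE(f)$. This contributes $\Lambda(t,\kappa)$.

\head{Free motion.} The local times are small, so that only the variance of the potential is felt. Under (V) this contributes
\begin{equation}\label{W}
W(t,\kappa)=\begin{cases}
\log\ee\exp\Big\{\dfrac{\sigma^2t^{3/2}}{\sqrt{8\kappa}}\displaystyle\int_{\mathbb R}\mathcal L(y)^2\,dy\Big\},&d=1,\\[3mm]
\dfrac{\sigma^2\,t\log(t\kappa)}{4\pi\kappa},&d=2,\\[3mm]
\dfrac{\sigma^2G(0)\,t}{\kappa},&d\ge3.
\end{cases}
\end{equation}
Here $\mathcal L$ is the local time of standard Brownian motion at time one, and $G(z)=\int_0^\infty\pp(X_s=z)\,ds$.

\subsection{Moment Asymptotics}

\begin{theorem}[Uniform bounds]\label{t:unif}
For every $\eps\in(0,1)$ there is $C=C(d,\eps)$ such that, for every potential and all $t,\kappa>0$,
\[
\Lambda(t,\kappa)\le\log\U\le\Lambda\big(t,(1-\eps)\kappa\big)+C\,\omega(t\kappa).
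\]
The order of the error is optimal: there is $c=c(d,\eps)>0$ such that, whenever $t\kappa$ is large, some potential satisfies $\log\U\ge\Lambda(t,(1-\eps)\kappa)+c\,\omega(t\kappa)$.
\end{theorem}

In the remaining theorems the potential is fixed, $t\to\infty$, and $\kappa=\kappa(t)$ is any function with $t\kappa\to\infty$.

\begin{theorem}[Speeds up to $t^{2/d}$]\label{t:slow}\leavevmode
\begin{enumerate}
\item[(a)] If $\kappa\ll t^{2/d}$, then for every potential
\begin{equation}\label{var}
\log\U=\Lambda\big(t,(1-o(1))\kappa\big).
\end{equation}
\item[(b)] Assume \textup{(H)} with $\gamma<1+2/d$, and let $K_H(t)/t\ll\kappa\ll t^{2/d}$. For large $t$ the equation $K_H(t/\alpha^d)=t\kappa/\alpha^{d+2}$ has a solution $\alpha=\alpha_t\in[1,t^{1/d}]$, and for any such solution
\[
\log\U=\alpha^dH\Big(\frac t{\alpha^d}\Big)-\frac{t\kappa}{\alpha^2}\big(\chi_\gamma^{\rm c}(\rho)+o(1)\big).
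\]
\item[(c)] If $\kappa/t^{2/d}\to\kappa^*\in(0,\infty)$ and $\limsup_{x\to\infty}H(x)x^{-1-2/d}\le0$, then
\[
\frac1t\log\U\to-\kappa^*\chi_H^{\rm RWRS}(1/\kappa^*).
\]
\end{enumerate}
\end{theorem}

Part (a) includes constant $\kappa$ and requires no regularity of the tails. Part (b) was proved in \cite[Theorem~3.1(c)]{KS12} when, in addition, $\gamma<2$, $K_H(t)\gg\log t$, and $\kappa$ is regularly varying with index in $(\gamma-1,2/d)$. Part (c) extends \cite[Theorem~3.2]{KS12}, which assumes a centred potential and (H) with $\gamma<\min\{2,1+2/d\}$.

The two cases of the next theorem cover every speed function, after passing to subsequences.

\begin{theorem}[All speeds]\label{t:all}
Assume \textup{(V)}. If $\kappa\ll\bar\kappa(t)$, then \eqref{var} holds. If $\kappa\gtrsim\bar\kappa(t)$, then for every $\eps\in(0,1)$ and all large $t$, with $W=W(t,\kappa)$,
\[
\max\{\Lambda(t,\kappa),(1-\eps)W\}\le\log\U\le\max\{\Lambda(t,(1-\eps)\kappa),(1+\eps)W\}.
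\]
\end{theorem}

\begin{theorem}[The critical speed]\label{t:crit}
Assume \textup{(V)} and $d\ge2$. Then $\kappa_c(t)/\kappa_H(t)$ is bounded away from $0$ and $\infty$. Moreover:
\begin{enumerate}
\item[(a)] if $\liminf\kappa/\kappa_c(t)>1$, then $\log\U\sim W(t,\kappa)=o(t)$;
\item[(b)] if $\limsup\kappa/\kappa_c(t)<1$, then $\liminf t^{-1}\log\U>0$.
\end{enumerate}
\end{theorem}

In particular, under (V) and for $d\ge2$, the limit in Theorem~\ref{t:slow}(c) vanishes for large $\kappa^*$, and Theorem~\ref{t:crit}(a) then gives the true leading term.

\begin{theorem}[Phase 5]\label{t:five}
Let $\langle\xi(0)\rangle=0$ and $\kappa\gg\kappa_H(t)$. Then $\log\U=o(t)$. If also \textup{(V)} holds, then
\[
\log\U\sim\begin{cases}
\sigma^4t^3/(48\kappa)&\text{if $d=1$ and }\kappa\ll t^3,\\
W(t,\kappa)&\text{if $d\ge2$, or if $d=1$ and }\kappa\gtrsim t^3.
\end{cases}
\]
\end{theorem}

For $d=1$ and $\kappa\gg t^3$, expanding \eqref{W} gives $W\sim\frac{2\sigma^2}{3\sqrt\pi}t^{3/2}\kappa^{-1/2}$. There are thus three regimes in dimension one.

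For a centred potential satisfying (H), the function $H$ is regularly varying with index $\gamma\vee1$ \cite[Lemma~2.2]{KS12}, and it is comparable to $K_H$ if $\gamma>1$. So for $\gamma\ne1+2/d$ the condition $\kappa\gg\kappa_H(t)$ is exactly Phase~5. For $\gamma=1+2/d$, or without (H), intermediate heights $x$ may dominate in $\kappa_H$. Lemma~\ref{l:basic}(a) below shows that they cannot be ignored: it gives $\log\U\ge tH(1)/2$ whenever $\kappa/\kappa_H(t)$ is small.

Three questions remain open here. For infinite variance and $\kappa\gg t^{2/d}$ we prove only Theorem~\ref{t:unif} and the first claim of Theorem~\ref{t:five}. For $\kappa\sim\kappa_c(t)$, Theorem~\ref{t:all} holds but does not say which term is larger. Finally, our results concern moments, and we do not treat the conjecture of \cite{KS12} on the path behaviour in Phase~5.

\subsection{Regularity of the Local Times}

Our main tool says that the square root of the local times is close to a function whose energy has almost the tails predicted by Donsker--Varadhan theory. Let $\ell^R_T$ be the local times of the projection of $X$ to $\mathbb T_R$. Put $\Sigma_R=R$, $\log R$ and $1$ for $d=1$, $d=2$ and $d\ge3$, respectively.

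\begin{proposition}\label{p:loc}
There is $C=C(d)$ with the following property. Let $R\ge3$, $T>0$ and $r\in\{q,\infty\}$. Put $\eta_q=CR^{d/q}\Sigma_R^{1/2}$, $\eta_\infty=C(\Sigma_R\log R)^{1/2}$ and
\[
J=\min\Big\{\cE(h)\colon h\ge0\text{ on }\mathbb T_R,\ \big\|\sqrt{\ell_T^R}-h\big\|_r\le\eta_r\Big\}.
\]
Then $\ee e^{aJ}\le C_a\,e^{T/R^2}$ for every $a\in(0,1)$, where $C_a$ depends only on $a$.
\end{proposition}

\section{Proof of the Regularity Estimate (Proposition~\ref{p:loc})}\label{s:loc}

Let $\tau$ be exponential with rate $R^{-2}$, and let $\psi$ be the centred Gaussian field on $\mathbb T_R$ with covariance $(R^{-2}-\Delta)^{-1}$. Take $X,\tau,\psi$ independent. By Fourier expansion,
\[
s^2:=\operatorname{Var}\psi(0)\le CR^{2-d}\sum_{k\in\zd,\ |k|_\infty\le R}(1+|k|^2)^{-1}\le C\Sigma_R.
\]
Put $\phi=(\psi+s)/\sqrt2$. Eisenbaum's isomorphism theorem (\cite{Ei95}; see \cite[Section~3]{CLM14} for this form) states that, for bounded measurable $\Theta$,
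\begin{equation}\label{iso}
\ee\,\Theta(\ell^R_\tau+\phi^2)=\ee\big[(1+\psi(0)/s)\,\Theta(\phi^2)\big].
\end{equation}
Note that $\psi(0)/s$ is standard normal.

Let $m=\eta_r/2$. If the constant in $\eta_r$ is large, then $\pp(\|\phi\|_r>m)\le1/8$, by Markov's inequality for $r=q$ and a union bound for $r=\infty$. Now \eqref{iso} and the Cauchy--Schwarz inequality give
\begin{equation}\label{half}
\pp\Big(\big\|\sqrt{\ell_\tau^R+\phi^2}\big\|_r>m\Big)\le\tfrac12 .
\end{equation}

Write $J_m(g)=\min\{\cE(h)\colon h\ge0,\ \|g-h\|_r\le m\}$. The squared Cameron--Martin norm of $\psi$ is $\cE(k)+R^{-2}\|k\|_2^2$. By the Gaussian isoperimetric inequality \cite{Bo75}, $\psi$ lies within distance $\sqrt{2y}$, in this norm, of any given closed set of probability at least $1/2$, except with probability $e^{-y}$. Hence, except with probability $e^{-y}$, we can write $\phi=\phi'+k$ with $\|\phi'\|_r\le m$ and $\cE(k)\le y$. Taking $h=|k|$ shows that $\pp(J_m(|\phi|)>y)\le e^{-y}$. By \eqref{iso} and H\"older's inequality, for $a<a'<1$,
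\begin{equation}\label{tail}
\pp\Big(J_m\big(\sqrt{\ell^R_\tau+\phi^2}\big)>y\Big)\le C_{a'}e^{-a'y}.
\end{equation}

On $\{\tau>T\}$ write $\ell^R_\tau=\ell^R_T+\ell'$. Given this event and the walk up to time $T$, the field $\ell'+\phi^2$ is distributed as a translate of $\ell_\tau^R+\phi^2$, because $\phi$ is stationary. By \eqref{half}, with conditional probability at least $1/2$,
\[
\Big\|\sqrt{\ell_\tau^R+\phi^2}-\sqrt{\ell_T^R}\Big\|_r\le\big\|\sqrt{\ell'+\phi^2}\big\|_r\le m .
\]
In that case $J\le J_m(\sqrt{\ell_\tau^R+\phi^2})$. So $\frac12e^{-T/R^2}\pp(J>y)$ is at most the left side of \eqref{tail}, and integration over $y$ finishes the proof. \qed

\section{Proof of the Uniform Bounds (Theorem~\ref{t:unif})}\label{s:unif}

From now on $T=t\kappa$ and $\Phi(s)=H(s/\kappa)$. For $\theta\in(0,1]$ put
\[
F(p)=\sum_z\Phi(p(z)),\qquad Z=\ee e^{F(\ell_T)},\qquad L_\theta=\sup_{\|f\|_2^2=T}\{F(f^2)-\theta\cE(f)\}.
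\]
Thus $Z=\U$ and $L_\theta=\Lambda(t,\theta\kappa)$.

\emph{We prove the two bounds for every convex $\Phi\colon[0,\infty)\to\mathbb R$ with $\Phi(0)=0$.} Such a function is superadditive, and $v(s)=\Phi(s)/s$ is nondecreasing. Subtracting $\mu s$ from $\Phi(s)$ lowers both $\log Z$ and $L_\theta$ by $\mu T$. In this section $C$ depends only on $d$.

\subsection{The Lower Bound}

Let $\|f\|_2^2=T$, and for $z\in\operatorname{supp}f$ let $V(z)$ be a subgradient of $\Phi$ at $f(z)^2$. Then
\begin{equation}\label{sub}
F(p)\ge F(f^2)+(V,p-f^2)\qquad\text{if }\operatorname{supp}p\subseteq\operatorname{supp}f.
\end{equation}
Let $P=e^{T(\Delta+V)}$, with zero boundary condition outside $\operatorname{supp}f$. This kernel is symmetric and nonnegative. Since $Z$ does not depend on the starting point of the walk,
\[
TZ\,e^{(V,f^2)-F(f^2)}\ge\sum_{y,z}f(y)^2P(y,z)\ge(f,Pf)\ge Te^{(V,f^2)-\cE(f)}.
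\]
The last step is Jensen's inequality for the spectral measure. Hence $\log Z\ge L_1$.

\subsection{Deterministic Estimates}

Fix $\theta$. Call $E>0$ \emph{admissible} if some $f$ with $\|f\|_2^2=T$ satisfies $\cE(f)\le E$ and $F(f^2)\ge L_\theta-E$. Put
\[
s_E=T(2C_0E/T)^{d/2}.
\]
Parts (a) and (c) of the next lemma bound $\Phi$ from both sides. They take the place of a regularity assumption.

\begin{lemma}\label{l:basic}\leavevmode
\begin{enumerate}
\item[(a)] For $0<s\le T$ there is $f$ with $\|f\|_2^2=T$, $F(f^2)\ge Tv(s)$ and $\cE(f)\le CT(s/T)^{2/d}$. In particular, $v(s)\le L_\theta/T+C(s/T)^{2/d}$.
\item[(b)] Let $R\ge3$, and let $f\ge0$ be finitely supported on $\zd$ or defined on $\mathbb T_R$, with $\|f\|_2^2=T$. There is $\tilde f\ge0$ on $\zd$, of the same norm and supported in a cube of side $R$, such that
\[
F(f^2)-\theta\cE(f)\le F(\tilde f^2)-\theta\cE(\tilde f)+CT/R^2 .
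\]
\item[(c)] If $E$ is admissible, then $v(s_E)\ge L_\theta/T-CE/T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a multiple of the principal Dirichlet eigenfunction of a cube with $n^d$ sites, where $n=\lfloor(T/s)^{1/d}\rfloor$. Then $\cE(f)\le CT/n^2$, and $F(f^2)\ge n^d\Phi(T/n^d)\ge Tv(s)$ by convexity.

(b) We use the standard IMS localisation. Let $\chi$ be the $\ell^2$-normalised principal Dirichlet eigenfunction of a cube with $(R-1)^d$ sites. Its translates $\chi_y$ satisfy $\sum_y\chi_y^2=1$, and expanding the squares gives
\[
\sum_y\cE(\chi_yf)=\cE(f)+\sum_{\text{edges }\{z,z'\}}f(z)f(z')\sum_y(\chi_y(z)-\chi_y(z'))^2\le\cE(f)+\frac{CT}{R^2}.
\]
Take $V$ as in \eqref{sub}. Averaging over $y$, we find a multiple $\tilde f$ of some $\chi_yf$ with $\|\tilde f\|_2^2=T$ and
\[
(V,\tilde f^2)-\theta\cE(\tilde f)\ge(V,f^2)-\theta\cE(f)-CT/R^2 .
\]
Now apply \eqref{sub}. In the periodic case, $\tilde f$ lifts to $\zd$ with unchanged energy.

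(c) We may assume $L_\theta=0$ and $v(s_E)<0$. Let $f$ witness admissibility. By \eqref{GN}, $\|f\|_q^q\le C_0T^{2/d}E$. So the sites with $f^2>s_E$ carry mass at most $s_E^{-2/d}\|f\|_q^q\le T/2$. Using (a) at these sites,
\[
-E\le F(f^2)\le\tfrac T2v(s_E)+CT^{-2/d}\|f\|_q^q\le\tfrac T2v(s_E)+CE.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:stab}
Let $E\le(4d+1)T$ be admissible, and let $\delta>0$ be small, depending only on $d$. Put
\[
R=\lceil\delta^{-1}(T/E)^{1/2}\rceil,\qquad\zeta=\delta(T/R^d)^{1/2}.
\]
If $g,h\ge0$ on $\mathbb T_R$ satisfy $\|g\|_2^2=T$ and $\|g-h\|_q\le\delta^{d+1}\zeta R^{d/q}$, then
\[
F(g^2)\le L_\theta+\theta\cE(h)+C\delta\,(\cE(h)+E).
\]
\end{lemma}

\begin{proof}
Assume $L_\theta=0$, and write $S=\cE(h)+E$ and $w=E/T$. We have $R\ge3$ and $\delta^2E/4\le T/R^2\le\delta^2E$. Lemma~\ref{l:basic}(b), together with $\Phi(cs)\le c\Phi(s)$ for $c\le1$, gives
\begin{equation}\label{torus}
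F(f^2)\le\theta\cE(f)+C\delta^2E\qquad\text{for all $f\ge0$ on $\mathbb T_R$ with }\|f\|_2^2\le T.
\end{equation}
Regard $\zeta$ as a constant function. By H\"older's inequality and \eqref{GN},
\begin{equation}\label{norms}
\begin{gathered}
\|g-h\|_2\le\|\zeta\|_2=\delta\sqrt T,\qquad \|g-h\|_q^q\le\|\zeta\|_q^q\le\delta^qT^{2/d}E,\\
\|h\|_q^q+\|g\|_q^q\le CT^{2/d}S .
\end{gathered}
\end{equation}
Hence there is $c_0=c_0(d)>0$ such that $S<c_0T$ implies $\max g^2\le T/2$ and $s_E\le T/2$.

If $S\ge c_0T$, apply \eqref{torus} to $g$. This suffices, since $\cE(g)\le\cE(h)+4d\|g-h\|_2\|g+h\|_2\le\cE(h)+C\delta T$.

Now let $S<c_0T$. For $0\le a\le b\le T/2$ put $s=b\vee s_E$. Convexity and Lemma~\ref{l:basic}(a),(c) give
\begin{equation}\label{up}
\Phi(b)-\Phi(a)\le(b-a)\big(2v(2s)-v(s)\big)\le C(b-a)\big((b/T)^{2/d}+w\big).
\end{equation}
Moreover, $\Phi(s)\ge-Cw(s+s_E)$ for all $s\ge0$. For $s\ge s_E$ this follows from Lemma~\ref{l:basic}(c), and for smaller $s$ from \eqref{up} with $b=s_E$. By superadditivity,
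\begin{equation}\label{down}
\Phi(b)-\Phi(a)\le-\Phi(a-b)\le Cw(a-b+s_E)\qquad\text{for }0\le b<a.
\end{equation}

Let $f=(1+\delta)^{-1}(h-\zeta)_+$. Then $\|f\|_2^2\le T$ and $\cE(f)\le\cE(h)$. Since $|g-f|\le|g-h|+\zeta+\delta h$, \eqref{norms} gives
\[
\|g-f\|_2\le C\delta\sqrt T,\qquad\|g-f\|_q^q\le C\delta^qT^{2/d}S.
\]
Let $N$ be the number of sites with $f>g$. At these sites $h-g>\zeta$, so $N\le\delta^{d+1}R^d$. As $s_ER^d\le C\delta^{-d}T$, we get $s_EN\le C\delta T$. Summing \eqref{up} and \eqref{down} over the sites, with $b=g^2$ and $a=f^2$, yields
\[
F(g^2)-F(f^2)\le CT^{-2/d}\|g-f\|_q\|g\|_q^{q-1}+Cw\|g^2-f^2\|_1+Cws_EN\le C\delta S .
\]
It remains to apply \eqref{torus} to $f$.
\end{proof}

\subsection{The Upper Bound}

Put $\theta=1-\eps/2$ and $\Gamma=L_{1-\eps}-L_\theta\in[0,2d\eps T]$. If $\|f\|_2^2=T$ and $F(f^2)-\theta\cE(f)\ge L_\theta-1$, then $\frac\eps2\cE(f)\le\Gamma+1$. Therefore
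\begin{equation}\label{adm}
\text{every }E\ge2(\Gamma+1)/\eps\text{ is admissible.}
\end{equation}
Fix $\delta$ in Lemma~\ref{l:stab} with $C\delta\le\eps/4$ and $\delta^2\le\eps/4$. Take $E=2(\Gamma+1)/\eps+K\omega(T)$, where $K=K(d,\eps)$ is large. For $T\ge T_0(d,\eps)$ we have $E\le(4d+1)T$.

The corresponding $R$ satisfies $R^2\le4T/(\delta^2K\omega(T))$. By the definition of $\omega$, this makes $R^d\Sigma_R/T$ as small as we wish when $K$ is large, in every dimension. So we can choose $K$ such that $\eta_q\le\delta^{d+1}\zeta R^{d/q}$.

By superadditivity, $F(\ell_T)\le F(\ell_T^R)$. Lemma~\ref{l:stab} and Proposition~\ref{p:loc} now give
\[
\log Z\le L_\theta+\tfrac\eps4E+\log\ee e^{(1-\eps/4)J}\le L_\theta+\tfrac\eps2E+C(\eps)\le L_{1-\eps}+C(d,\eps)\,\omega(T).
\]
For $T\le T_0$, use $\log Z\le\Phi(T)\le L_1+2dT$.

\subsection{Optimality}

By scaling the potential we may take $\kappa=1$. We use $\log Z\ge\ee F(\ell_T)$ and the following consequence of the local limit theorem:
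\begin{equation}\label{mean}
\ee\|\ell_T\|_2^2=2\int_0^T(T-s)\,\pp(X_s=0)\,ds\sim
\begin{cases}\frac4{3\sqrt\pi}T^{3/2},&d=1,\\ \frac1{2\pi}T\log T,&d=2,\\ 2G(0)T,&d\ge3.\end{cases}
\end{equation}
Let $a>0$ be small, depending on $d$ and $\eps$.

For $d=1$ take the Gaussian potential with $H(s)=aT^{-3/2}s^2$. By \eqref{GN},
\begin{equation}\label{GN1}
\|f\|_4^4\le\|f\|_2\|f\|_6^3\le C\|f\|_2^3\,\cE(f)^{1/2}.
\end{equation}
Hence $L_{1-\eps}\le Ca^2/(1-\eps)$, while $\ee F(\ell_T)\to4a/(3\sqrt\pi)$.

For $d=2$ take $H(s)=as^2/T$. Then $L_{1-\eps}\le0$ by \eqref{GN}, while $\ee F(\ell_T)\sim\frac a{2\pi}\log T$.

For $d\ge3$ let $\nu=aT^{-2/d}$, and let $\nu-\xi(0)$ be Poisson with mean $\nu$. Then $H(s)=\nu(e^{-s}-1+s)\le\nu s^{1+2/d}$, so $L_{1-\eps}\le0$. Counting unit time intervals without a jump and using superadditivity, we get $\ee F(\ell_T)\ge\lfloor T\rfloor e^{-2d}H(1)$, which is of order $T^{1-2/d}$. \qed

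\section{Proof for Speeds up to $t^{2/d}$ (Theorem~\ref{t:slow})}\label{s:slow}

From now on constants may depend on the potential and on the speed function. Put $s_0=T(\omega(T)/T)^{d/2}$. This is of order $\sqrt T$, $\log T$ and $1$ for $d=1$, $d=2$ and $d\ge3$, respectively. In each case it is smaller than $T^{2/(d+2)}$ by a power of $T$. Note also that $\kappa\gtrsim t^{2/d}$ is equivalent to $\kappa\gtrsim T^{2/(d+2)}$.

\subsection{Absorbing the Error}

\begin{lemma}\label{l:alt}
Suppose that $\log Z>L_{1-\eps}$ along a sequence with $T\to\infty$. Then $\kappa\gtrsim t^{2/d}$ along this sequence. Under \textup{(V)} we even have $\kappa\gtrsim\bar\kappa(t)$, and $L_{1-\eps/2}\le C\omega(T)$.
\end{lemma}

\begin{proof}
Let $\theta=1-\eps/2$. Theorem~\ref{t:unif}, applied with $\eps/2$, gives $L_{1-\eps}-L_\theta\le C\omega(T)$. By \eqref{adm}, a constant multiple $E$ of $\omega(T)$ is admissible, and $s_E$ is a constant multiple of $s_0$. For $s_E\le r\le T/2$, Lemma~\ref{l:basic}(a),(c) gives $v(2r)-v(r)\le C(r/T)^{2/d}$. Since $v'(s)=D(s/\kappa)/s^2$ and $D$ is nondecreasing,
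\begin{equation}\label{Dbound}
D(r/\kappa)\le Cr(r/T)^{2/d}.
\end{equation}
Take $r=cT^{2/(d+2)}$, with $c$ so small that the right side is less than $D(1)$. Then $\kappa>r$, which is the first claim.

In particular, $s_E/\kappa\to0$. Under (V), \eqref{Dbound} with $r=s_E$ therefore gives $Ts_0/\kappa^2\le C\omega(T)$. For $d=1$ this says that $\kappa\gtrsim t^3$. Finally, Lemma~\ref{l:basic}(c) gives
\[
L_\theta\le Tv(s_E)+CE\le CTs_0/\kappa^2+CE\le C\omega(T).\qedhere
\]
\end{proof}

If $\kappa\ll t^{2/d}$, it follows that $L_1\le\log Z\le L_{1-\eps}$ for each $\eps$ and all large $t$. As $L_\theta$ is continuous in $\theta$, this proves Theorem~\ref{t:slow}(a). The same argument proves the first claim of Theorem~\ref{t:all}.

\subsection{Variational Convergence}

The next lemma plays the role of \cite[Proposition~3.3]{KS12}.

\begin{lemma}\label{l:cont}
Let $\alpha=\alpha_t\to\infty$ and $\mu_t\in\mathbb R$. Put $x=t/\alpha^d$, $E_t=T/\alpha^2$ and
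\[
\Psi_t(y)=\alpha^dE_t^{-1}\big(H(xy)-\mu_txy\big).
\]
Suppose that $E_t\gg\omega(T)$ and that $\Psi_t$ converges pointwise on $[0,\infty)$ to a finite function $\Psi$. Suppose also that for every $\delta>0$ there is $C_\delta$ such that, for large $t$,
\begin{equation}\label{growth}
\Psi_t(y)\le C_\delta y+\delta y^{1+2/d},\qquad0\le y\le\alpha^d.
\end{equation}
Then $\log Z=\mu_tt+E_t(M_1+o(1))$, where
\[
M_\theta=\sup\Big\{\int\Psi(g^2)-\theta\int|\nabla g|^2\colon g\in \mathrm H^1(\rd),\ \|g\|_2=1\Big\}.
\]
\end{lemma}

\begin{proof}
By \eqref{growth} and the Gagliardo--Nirenberg inequality, $M_\theta$ is finite for all $\theta>0$. It is convex in $\theta$, hence continuous. By Theorem~\ref{t:unif}, it suffices to show that $(L_\theta-\mu_tt)/E_t\to M_\theta$ for $\theta\in(0,1]$.

To $f$ with $\|f\|_2^2=T$ we associate the normalised step function $g_t=(\alpha^d/T)^{1/2}f(\lfloor\alpha\,\cdot\rfloor)$. Let $\nabla_\alpha$ be the vector of difference quotients with mesh $1/\alpha$. Then
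\begin{equation}\label{resc}
\frac{F(f^2)-\theta\cE(f)-\mu_tt}{E_t}=\int\Psi_t(g_t^2)-\theta\int|\nabla_\alpha g_t|^2 .
\end{equation}
Being convex, the $\Psi_t$ converge locally uniformly on $(0,\infty)$ and are uniformly bounded on bounded subsets of $[0,\infty)$.

\emph{Lower bound.} In $M_\theta$ we may restrict to $g$ that are symmetric decreasing, bounded and compactly supported. Indeed, first rearrange $g$, and then pass to $\min\{(g-1/n)_+,n\}$. Fatou's lemma applies, because convexity gives $\Psi(y')\ge-|\Psi(y)|-Cy$ for $0\le y'\le y$. Finally renormalise, using $\Psi(cy)\ge c\Psi(y)$ for $c\ge1$.

For such $g$, let $g_t^2$ be the average of $g^2$ over each cell of mesh $1/\alpha$. The triangle inequality in $L^2$ of a cell gives $\int|\nabla_\alpha g_t|^2\le\int|\nabla_\alpha g|^2\le\int|\nabla g|^2$. Also $g_t\to g$ almost everywhere, and $g_t$ eventually vanishes at each point outside the ball $\operatorname{supp}g$. So $\int\Psi_t(g_t^2)\to\int\Psi(g^2)$ by bounded convergence.

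\emph{Upper bound.} By Lemma~\ref{l:basic}(b) with $R=\lceil r\alpha\rceil$, we may assume that almost maximising functions $g_t$ are supported in a fixed cube, at the cost $C/r^2$ in \eqref{resc}. By \eqref{GN}, $\int g_t^q\le C_0\int|\nabla_\alpha g_t|^2$. Then \eqref{growth} and the lower bound show that both integrals are bounded.

By the Kolmogorov--Riesz theorem, along subsequences $g_t\to g$ in $L^2$ and almost everywhere, and $\nabla_\alpha g_t\to\nabla g$ weakly. In particular, $\|g\|_2=1$ and $\int|\nabla g|^2\le\liminf\int|\nabla_\alpha g_t|^2$. Almost everywhere we have $\limsup\Psi_t(g_t^2)\le\Psi(g^2)$; where $g=0$ this follows from \eqref{growth}. Fatou's lemma for $C_\delta g_t^2+\delta g_t^q-\Psi_t(g_t^2)\ge0$ gives $\limsup\int\Psi_t(g_t^2)\le\int\Psi(g^2)+C\delta$. Let $\delta\downarrow0$ and then $r\to\infty$.
\end{proof}

\head{Proof of Theorem~\ref{t:slow}(b).} With $x=t/\alpha^d$, the equation for $\alpha$ reads $K_H(x)x^{-1-2/d}=\kappa t^{-2/d}$. For large $t$ the left side is the larger one at $x=1$ and the smaller one at $x=t$, so a solution $x\in[1,t]$ exists. For any such solution, $x\to\infty$ because $\kappa\ll t^{2/d}$. Also $\alpha\to\infty$, since bounded $\alpha$ would give $t\kappa=O(K_H(t))$.

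Take $\mu_t=H(x)/x$. Then $\Psi_t(y)=(H(xy)-yH(x))/K_H(x)\to\rho\widehat H(y)$, and $\Psi_t\le0$ on $[0,1]$. For large $z$, (H) gives
\[
\frac{H(2z)}{2z}-\frac{H(z)}z\le C\frac{K_H(z)}z .
\]
Fix $\gamma'\in(\gamma\vee1,1+2/d)$. Sum over $z=2^jx$ with $1\le 2^j\le y$, and use Potter's bound $K_H(2^jx)\le C2^{j\gamma'}K_H(x)$. This gives $\Psi_t(y)\le Cy^{\gamma'}$ for $y\ge1$, and \eqref{growth} follows.

Finally, $CK_H(x)\ge H(2x)-2H(x)\ge D(x)\ge D(1)$. Thus $\alpha^{d+2}\le CT$, and $E_t\gtrsim T^{d/(d+2)}\gg\omega(T)$. Lemma~\ref{l:cont} applies, with $M_1=-\chi_\gamma^{\rm c}(\rho)$. \qed

\head{Proof of Theorem~\ref{t:slow}(c).} Apply Lemma~\ref{l:cont} with $\alpha=t^{1/d}$ and $\mu_t=0$. Then $E_t\sim\kappa^*t\gg\omega(T)$ and $\Psi_t=(t/E_t)H\to H/\kappa^*$. Condition \eqref{growth} follows from the assumption on $H$ and from $H(y)\le yH(1)$ on $[0,1]$. \qed

\section{Proof for Fast Diffusion (Theorems~\ref{t:all}--\ref{t:five})}\label{s:fast}

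\begin{proposition}\label{p:free}
Assume \textup{(V)} and $\kappa\gtrsim\bar\kappa(t)$. Then $\log Z\ge(1-o(1))W$. If, in addition, $L_\theta\le C\omega(T)$ for some fixed $\theta<1$, then $\log Z\sim W$.
\end{proposition}

Together with Theorem~\ref{t:unif} and Lemma~\ref{l:alt}, this completes the proof of Theorem~\ref{t:all}.

\subsection{Proof of Proposition~\ref{p:free}}

Write $F=F(\ell_T)$. Since $Z\ge1$ and $W\gtrsim1/T$, additive errors $O(T^{-2})$ in $Z$ are negligible.

\head{Step 1: common estimates.} Put $b=(s_0T^{2/(d+2)})^{1/2}$ and $\cB=\{\max\ell_T>b\}$. Then $b\ll\kappa$, and $b/s_0$ grows like a power of $T$ at least. The Markov property gives $\ee[\ell_T(0)^k]\le k!\,(\ee\ell_T(0))^k\le k!\,(Cs_0)^k$. The expected number of visited sites is at most $1+2dT$. Hence, for some $c>0$ and large $T$,
\begin{equation}\label{B}
\pp(\cB)\le e^{-T^c},\qquad F=(1+o(1))\frac{\sigma^2}{2\kappa^2}\|\ell_T\|_2^2\quad\text{uniformly on }\cB^c.
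\end{equation}
For $d\ge2$, the lower bound follows from $\log Z\ge\ee[F;\cB^c]$, \eqref{mean} and $\|\ell_T\|_2^2\le T^2$.

Under the additional hypothesis, let $p=\theta^{-1/2}>1$. The upper bound of Section~\ref{s:unif}, applied to $p\Phi$ with $1-\eps=\theta^{1/2}$, gives
\begin{equation}\label{apriori}
\log\ee e^{pF}\le pL_\theta+C\omega(T)\le C\omega(T).
\end{equation}
For $d\le2$, H\"older's inequality then shows that $\ee[e^F;\cB]=O(T^{-2})$.

\head{Step 2: two results in discrete time.} Realise $X$ as a lazy simple random walk $(S_k)$, with holding probability $1/2$, that moves at the times $\tau_k$ of a Poisson process of rate $4d$. Let $N_n(z)=\#\{0\le k<n\colon S_k=z\}$. For $d=1$, \cite[Lemma~6]{KS79} gives
\begin{equation}\label{KS}
n^{-3/2}\|N_n\|_2^2\Longrightarrow\sqrt2\int\mathcal L^2 .
\end{equation}
For $d=2$, let $A$ be the best constant in $\int g^4\le A\int g^2\int|\nabla g|^2$ on $\mathbb R^2$. The lazy walk is symmetric and strongly aperiodic, with covariance $\frac14I$. Theorem~1.1 of \cite{BCR06}, together with $\ee\|N_n\|_2^2\sim\frac4\pi n\log n$, gives for each $y>0$
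\begin{equation}\label{BCR}
\pp\Big(\|N_n\|_2^2\ge8\big(\tfrac1{2\pi}+y\big)n\log n\Big)=n^{-y/A+o(1)}.
\end{equation}
This theorem is also the planar input in \cite{FMW08}.

To pass to continuous time, put $\varrho=4d\,\ell_{\tau_n}-N_n$. Given $(S_k)$, the variables $\varrho(z)^2-N_n(z)$ are independent and centred, with $L^{2k}$-norms at most $C_kN_n(z)$. By the Marcinkiewicz--Zygmund inequality, $\|\varrho\|_2^2-n$ has conditional $L^{2k}$-norm at most $C_k\|N_n\|_2$. Since $\|N_n\|_2\ge\sqrt n$, we get
\[
\|\varrho\|_2\le\big(n+n^{1/4}\|N_n\|_2\big)^{1/2}\le\sqrt n+n^{-1/8}\|N_n\|_2,
\]
except with a probability that decays faster than any power of $n$. With the same exception, $\tau_{n_-}\le T\le\tau_{n_+}$ for $n_\pm=\lfloor4dT\pm T^{2/3}\rfloor$. Local times increase with time, so \eqref{KS} and \eqref{BCR} imply
\begin{align}
T^{-3/2}\|\ell_T\|_2^2&\Longrightarrow2^{-1/2}\int\mathcal L^2&&(d=1),\label{KSc}\\
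\pp\Big(\|\ell_T\|_2^2\ge\big(\tfrac1{2\pi}+y\big)T\log T\Big)&\le T^{-y/A+o(1)}&&(d=2).\label{BCRc}
\end{align}

\head{Step 3: $d=1$.} Let $Y_T$ and $Y$ be the two sides of \eqref{KSc}, and let $a=\sigma^2T^{3/2}/(2\kappa^2)$. Then $a$ is bounded and $W=\log\ee e^{aY}$. Theorem~\ref{t:unif} for Gaussian potentials and \eqref{GN1} show that $\sup_T\ee e^{KY_T}<\infty$ for every $K$. By uniform integrability,
\[
\ee e^{a'Y_T}-1\sim\ee e^{aY}-1\qquad\text{whenever }a'\sim a;
\]
if $a\to0$, both sides are asymptotic to $a\,\ee Y$. Moreover, $\ee[e^{a'Y_T};\cB]=O(T^{-2})$. Both claims now follow from Step~1.

\head{Step 4: the upper bound for $d=2$.} Let $Y=\|\ell_T\|_2^2/T$ and $a=\sigma^2T/(2\kappa^2)$. Then $a$ is bounded and $W=\frac a{2\pi}\log T$.

Take $0\le g\in C_c^\infty(\mathbb R^2)$ with $\|g\|_2=1$, and test $L_\theta$ with a multiple $f$ of $g(\cdot/T^{1/3})$. Since $f^2=O(T^{1/3})\ll\kappa$,
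\[
C\log T\ge L_\theta\ge T^{1/3}\Big(a\int g^4-\theta\int|\nabla g|^2+o(1)\Big).
\]
Hence $\limsup a\le\theta/A$. Fix $a_0\in(\theta/A,1/A)$.

By \eqref{apriori}, \eqref{BCRc} and H\"older's inequality, $\ee[e^F;Y>K\log T]=O(T^{-2})$ for large $K$. Let $\tilde Y=\min\{Y,K\log T\}$. Splitting the range of $\tilde Y/\log T$ into finitely many short intervals, we get from \eqref{BCRc} and $a_0<1/A$ that $\ee e^{a_0\tilde Y}\le T^{a_0/(2\pi)+o(1)}$. By Step~1 and Jensen's inequality, for some $a'\sim a$,
\[
\log Z\le\log\ee e^{a'\tilde Y}+O(T^{-2})\le\frac{a'}{a_0}\log\ee e^{a_0\tilde Y}+O(T^{-2})\le(1+o(1))W.
\]

\head{Step 5: $d\ge3$, small local times.} Write $\Phi=\Phi_0+\Phi_1$, where $\Phi_0(0)=0$ and $\Phi_0'(s)=\Phi'(s\wedge b)$. Split $F=F_0+F_1$ accordingly. With $m_s=\ell_s\wedge b$ and a suitable $\beta\sim\sigma^2/\kappa^2$,
\[
F_0=\int_0^T\Phi_0'(\ell_s(X_s))\,ds\le\beta\int_0^Tm_s(X_s)\,ds .
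\]
We use a supermartingale argument in the spirit of Khas'minskii's lemma. For $s\le T$ we have $m_s\le b$ and $\|m_s\|_1\le T$. The heat kernel bound therefore gives, deterministically,
\[
\|G*m_s\|_\infty\le\int_0^\infty\min\{b,CTy^{-d/2}\}\,dy\le Cb^{1-2/d}T^{2/d}=:B.
\]
Since $T^{2/d}\le C\kappa^{1+2/d}$, we have $\beta B\le C(b/\kappa)^{1-2/d}\to0$.

For $\lambda>0$, the process $I_s=1+\lambda(G*m_s)(X_s)$ starts at $1$ and takes values in $[1,1+\lambda B]$. We have $\Delta(G*m_s)=-m_s$, and $m_s$ grows only at $X_s$, at rate at most one. So the drift of $I_s$ is at most $\lambda G(0)-\lambda m_s(X_s)$. It follows that
\[
I_s\exp\Big\{\frac\lambda{1+\lambda B}\int_0^sm_y(X_y)\,dy-\lambda G(0)s\Big\},\qquad s\le T,
\]
is a supermartingale. For fixed $r>1$, choose $\lambda=r\beta/(1-r\beta B)$, so that $\lambda/(1+\lambda B)=r\beta$. This gives
\begin{equation}\label{small}
\frac1r\log\ee e^{rF_0}\le\frac{\beta G(0)T}{1-r\beta B}=(1+o(1))W.
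\end{equation}

\head{Step 6: $d\ge3$, large local times.} We have $0\le\Phi_1\le\Phi\mathbf 1_{(b,\infty)}$. Lemma~\ref{l:basic}(a) and the hypothesis on $L_\theta$ give $\Phi(s)\le CT^{-2/d}s^{q/2}$ for $1\le s\le T$. Take $R=\lceil\sqrt T\rceil$ and $g=\sqrt{\ell_T^R}$. Then
\[
F_1\le CT^{-2/d}\sum_{z\colon g(z)^2>b}g(z)^q .
\]
Proposition~\ref{p:loc}, for the maximum norm, provides $h$ with $\|g-h\|_\infty\le\sqrt b/4$ for large $T$, $\cE(h)=J$ and $\ee e^{J/2}\le C$.

Let $f_j=(h-j\sqrt b/4)_+$ for $j=1,2$. Then $f_2\le f_1\le g$ and $\cE(f_j)\le J$. Moreover, $f_1\ge\sqrt b/4$ on the support of $f_2$, and $g\le4f_2$ where $g^2>b$. Two applications of \eqref{GN} give
\[
\|f_2\|_2^2\le Cb^{-2/d}\|f_1\|_q^q\le C(T/b)^{2/d}(J+1),\qquad F_1\le C\big(\|f_2\|_2^2/T\big)^{2/d}(J+1).
\]
Fix $p'\in(1,p)$. By \eqref{apriori} and H\"older's inequality,
\[
\ee[e^{p'F_1};J>K\omega(T)]\le e^{-\omega(T)}
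\]
for large $K$. On $\{J\le K\omega(T)\}$ we have $\|f_2\|_2^2\le CKb^{-2/d}T=o(T)$, so $2p'F_1\le(J+1)/2$ for large $T$. Since $F_1=0$ on $\cB^c$, the Cauchy--Schwarz inequality yields
\[
\ee e^{p'F_1}\le1+C\,\pp(\cB)^{1/2}+e^{-\omega(T)}=1+O(T^{-2}).
\]
H\"older's inequality and \eqref{small}, with $1/r+1/p'=1$, give $\log Z\le(1+o(1))W$. \qed

\subsection{Proof of Theorem~\ref{t:crit}}

We return to the normalisation $\|f\|_2^2=t$ of \eqref{Lambda}. By (V) and $d\ge2$,
\begin{equation}\label{Hbound}
H(x)\le C\kappa_H(t)\,t^{-2/d}x^{1+2/d},\qquad0\le x\le t.
\end{equation}
So $\kappa_c\le C\kappa_H$ by \eqref{GN}. The test functions of Lemma~\ref{l:basic}(a) give $\kappa_c\gtrsim\kappa_H\ge H(1)t^{2/d}$. In case (a) we have $L_\theta\le0$ for some fixed $\theta<1$ and large $t$, so Proposition~\ref{p:free} applies.

For (b), let $\kappa\le(1-2\eps)\kappa_c$ and choose $f$ with $\|f\|_2^2=t$ and
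\begin{equation}\label{nearopt}
\sum_zH(f(z)^2)\ge(1-\eps)\kappa_c\,\cE(f).
\end{equation}
Then $\log Z\ge\Lambda(t,\kappa)\ge\eps\kappa_c\cE(f)$. It remains to treat subsequences along which $\cE(f)\ll t^{1-2/d}$.

Fix a small $x>0$ and let $\tilde f=(f-\sqrt x/2)_+$. Then $\|\tilde f\|_2^2\le C_x\|f\|_q^q=o(t)$. By \eqref{Hbound} and \eqref{GN}, the sites with $f^2>x$ contribute at most $C\kappa_ct^{-2/d}\|\tilde f\|_q^q=o(\kappa_c\cE(f))$ to \eqref{nearopt}. If $d\ge3$, the other sites contribute at most $Cx^{1-2/d}\|f\|_q^q\le Cx^{1-2/d}\kappa_c\cE(f)$. For small $x$ this contradicts \eqref{nearopt}, so there is no such subsequence.

If $d=2$, interpolate $f$ affinely on the standard triangulation. The interpolant has Dirichlet integral $\cE(f)$, and it differs from the step function $f(\lfloor\cdot\rfloor)$ by $O(\cE(f)^{1/2})$ in $L^2$ and in $L^4$. Hence $\|f\|_4^4\le(A+o(1))\,t\,\cE(f)$. Letting $x\downarrow0$ in the previous splitting, we obtain $(1-\eps)\kappa_c\le(\sigma^2A/2+o(1))t$. So eventually $\kappa/t\le k$ for some $k<\sigma^2A/2$.

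Choose a normalised $0\le g\in C_c^\infty(\mathbb R^2)$ with $\frac{\sigma^2}2\int g^4>k\int|\nabla g|^2$. After replacing $g$ by $\lambda g(\lambda\,\cdot)$ with small $\lambda$, we have $\int H(g^2)>k\int|\nabla g|^2$. Testing \eqref{Lambda} with a multiple of $g(\cdot/\sqrt t)$ gives $\Lambda(t,\kappa)\gtrsim t$. \qed

\subsection{Proof of Theorem~\ref{t:five}}

Assume (V) first. For $d\ge2$ the claims follow from Theorem~\ref{t:crit}. For $d=1$ we have
\[
H(x)\le Cx^2+\kappa_H(t)\,t^{-2}x^3,\qquad0\le x\le t.
\]
If $\kappa\gtrsim t^3$, then \eqref{GN} and \eqref{GN1} give $L_{1/2}\le Ct^3/\kappa\le C$, and Proposition~\ref{p:free} applies.

If $\kappa\ll t^3$, use Lemma~\ref{l:cont} with $\alpha=\kappa/t$ and $\mu_t=0$. Then $x=t^2/\kappa\to0$, $E_t=t^3/\kappa\to\infty$, and $\Psi_t(y)=H(xy)/x^2\to\sigma^2y^2/2$. Condition \eqref{growth} holds because $\Psi_t(y)\le Cy^2+(\kappa_H/\kappa)y^3$ for $y\le\alpha$. The classical sharp inequality $\int g^4\le3^{-1/2}\|g\|_2^3\|g'\|_2$, with equality for the dilations of $1/\cosh$, gives $M_1=\sigma^4/48$.

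In all these cases $\log Z=o(t)$, and by passing to subsequences this holds whenever (V) does.

Finally, assume only that the potential is centred. Let $\mu_n=\langle\xi(0)\vee(-n)\rangle$, so that $\mu_n\downarrow0$. The potential $\xi\vee(-n)-\mu_n$ satisfies (V). For $x\ge1$ its logarithmic moment generating function is at most $H(x)+\log2\le CH(x)$, so the case already proved applies to it. By monotonicity in the potential, $0\le\log Z\le\mu_nt+o(t)$. Let $n\to\infty$. \qed

\end{document}
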